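# Spontaneous magnetization and condensation of hard spheres with dipolar interactions of distance-dependent strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an interaction of purely dipolar form can cause (*i*) spontaneous magnetization and (*ii*) a first-order dilute/dense transition in a three-dimensional continuum of particles without isotropic attraction. The particles are hard spheres. Their dipole–dipole potential is multiplied by a nondecreasing function $Q(r)$ that tends to 1 slowly, in a sense specified below; $Q=1-O(r^{-1/40})$ is possible. The transitions occur for fixed potentials, not only in a mean-field limit. At strong coupling both occur for potentials that retain at least 74% of the full dipolar strength at every distance. Ordinary dipolar hard spheres, $Q\equiv1$, are not covered.

## I. Introduction

The magnetic particles of a ferrofluid are commonly modeled as dipolar hard spheres (DHS). Their interaction has a vanishing orientational average and decays too slowly to be integrable. The review by Huke and Lücke [1] leaves open whether such an interaction can by itself produce (*i*) long-range ferromagnetic order or (*ii*) condensation.

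The available evidence is numerical or approximate. Wei and Patey [2] observe ferromagnetic order in simulations of dipolar soft spheres in 1992, and Weis [3] locates the transition for DHS in 2005. Density functional and van der Waals theories predict coexistence of an isotropic gas with a ferromagnetic liquid [4]. Ivanov and Morozov [5] object in 2003 that mean-field approximations can create such order artificially. Camp, Shelley, and Patey [6] report evidence for condensation of DHS in 2000, whereas Rovigatti, Russo, and Sciortino [7] find none in 2011.

Rigorous results address neighboring problems. Fröhlich and Spencer [8] and Giuliani [9] prove long-range order for lattice dipoles, but that order is staggered. The thermodynamic limit is established for dipolar fluids in zero field [10] and for lattice dipoles in an applied field [11]. Continuum phase transitions are proved for a model with four-body repulsion [12] and, in 2026, for specially constructed integrable radial pair potentials [13]. We know of no proof of either transition for continuum particles with freely rotating dipoles and a nonintegrable dipolar tail.

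Here we give one. We keep the angular dependence and the asymptotic form of the dipolar potential, and let its strength rise from a fraction $Q_0$ at contact to the full value at infinity. If this rise is sufficiently gradual, the following hold.

1. The system is spontaneously magnetized whenever $(1-Q_0)\chi_0>3Q_0$, where $\chi_0$ is the initial susceptibility of DHS at the contact strength. For $Q_0=0$ the criterion becomes the Weiss criterion $\chi_L>3$.
2. A mean-field coexistence of an unmagnetized dilute phase with a magnetized dense phase persists as an exact one.
3. For every $Q_0<\pi/\sqrt{18}=0.7404\ldots$, condensation into a ferromagnetic phase occurs at strong coupling.

Section II defines the model. Section III compares its pressure in a field with a Weiss-type formula and bounds the error. This is the main new step. Section IV derives the three results, and Sec. V states their limits.

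## II. Statistical mechanical description

### A. Pair potential

Lengths are measured in units of the hard sphere diameter $D$ and energies in units of $k_BT$. Particle $i$ has position $\mathbf x_i$ and moment $m\mathbf s_i$, with $|\mathbf s_i|=1$. We use the parameters $\lambda=m^2/4\pi\mu_0D^3k_BT$, $\alpha=mH/k_BT$, and $\phi=\pi\rho/6$ of Ref. [1], with $\rho$ the number density. The pair potential is

$$
v_{ij}=v^{SR}(r_{ij})+\lambda\,Q(r_{ij})\,\mathbf s_i\cdot\mathsf T(\mathbf r_{ij})\,\mathbf s_j,
\qquad
\mathsf T(\mathbf r)=\frac{1-3\hat{\mathbf r}\hat{\mathbf r}}{r^3}.
\tag{2.1}
$$

The repulsion $v^{SR}$ is infinite for $r<1$, bounded and nonnegative for $r\ge1$, and zero beyond some $R_0\ge1$. Pure hard spheres are included. The function $Q$ is nondecreasing and right-continuous, with $0\le Q\le1$. We regard $dQ$ as a measure on $[1,\infty)$ with an atom $Q(1)$ at $r=1$. The dipolar term has zero orientational average at every distance.

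The phase transitions are proved for

$$
Q(r)=Q_0+(1-Q_0)F(r/L),\qquad 0\le Q_0<1,\quad L\ge R_0,
\tag{2.2}
$$

where $F$ is the distribution function of a probability measure on $[1,\infty)$. We call $F$ *admissible* if there are numbers $1\le\gamma_j<\gamma_j'\le\gamma_{j+1}$, tending to infinity, such that

$$
\sum_j\frac{\epsilon_j}{J_{j+1}}<\infty,\qquad
\epsilon_j=(\gamma_j/\gamma_j')^{1/9}+G_j .
\tag{2.3}
$$

Here $G_j$ is the $dF$-weight of $(\gamma_j,\gamma_j')$, and $J_j>0$ is that of $[\gamma_j',\gamma_{j+1}]$. We give two examples.

(*a*) Let $1-F(s)=(1+\ln s)^{-\eta}$ with any $\eta>0$. For large $j$ take $\ln\gamma_j=2^j$ and $\ln\gamma_j'=2^j+9(\eta+1)j$. Then $J_{j+1}$ is of order $2^{-\eta j}$ and $\epsilon_j=O(j\,2^{-(\eta+1)j})$, so (2.3) holds.

(*b*) Let $l_j=2^{2^j}$, $j\ge1$, and spread a weight proportional to $l_j^{-1/40}$ smoothly over each interval $[l_j,2l_j]$. Take $\gamma_j=2l_j$ and $\gamma_j'=l_{j+1}=l_j^2$. Then $G_j=0$, and the terms of (2.3) are proportional to $l_j^{-1/9+1/10}$, which is summable. In this example $Q(r)=1-O(r^{-1/40})$.

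### B. Energy and pressure

Let $\mathsf T_R$ equal $\mathsf T$ for $r\ge R$ and vanish otherwise, so that $Q\mathsf T=\int\mathsf T_R\,dQ(R)$. The Fourier transform of $\mathsf T_R$ is

$$
4\pi\,\hat g(kR)\left(\hat{\mathbf k}\hat{\mathbf k}-\tfrac13\right),\qquad
\hat g(x)=\frac{3(\sin x-x\cos x)}{x^3}.
\tag{2.4}
$$

The factor $\hat g(kR)$ is the transform of $g_R$, the normalized indicator function of a ball of radius $R$.

We work in a periodic cube of side $\Lambda$ and volume $V$. The periodic kernel $\mathsf T_R^{\rm per}$ is defined by (2.4), with $\hat{\mathbf k}\hat{\mathbf k}$ set to zero at $\mathbf k=0$. This is the Ewald sum with conducting boundary conditions [14]. It has no demagnetizing field, so $\alpha$ is the internal field.

The multiplier $\hat{\mathbf k}\hat{\mathbf k}$ defines the orthogonal projection $P$ onto gradients of periodic functions. The multiplier (2.4) defines the operator $A_R=4\pi(P-\frac13)\,g_R*$. We have $0<\hat g\le1$ on $[0,4]$ and $|\hat g|\le3\sqrt{1+x^2}/x^3<1/5$ beyond. Hence

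$$
-4\pi/3\le A_R\le 8\pi/3 .
\tag{2.5}
$$

The energy is

$$
U=\sum_{i<j}v^{SR}(r_{ij})+\lambda\int U_R\,dQ(R),\qquad
U_R=\frac12\sum_{i,j}\mathbf s_i\cdot\mathsf T_R^{\rm per}(\mathbf x_i-\mathbf x_j)\,\mathbf s_j .
$$

Let $\sigma$ be a bounded radial probability density supported in a ball of radius $\ell$, and put $\mathbf w=\sum_i\mathbf s_i\,\sigma(\cdot-\mathbf x_i)$. By Newton's theorem, the infinite-space kernel of $4\pi P\sigma*\sigma$ equals $\mathsf T$ for $r\ge2\ell$. Thus, for $R\le2\ell$,

$$
U_R=2\pi\|P\mathbf w\|^2+\frac12\sum_{i,j}\mathbf s_i\cdot\mathsf K_R(\mathbf x_i-\mathbf x_j)\,\mathbf s_j ,
\tag{2.6}
$$

where $\mathsf K_R$ is bounded, isotropic, and zero for $r\ge2\ell$. Norms and scalar products are those of $L^2$. This splitting also fixes $\mathsf T_R^{\rm per}$ pointwise.

For $\sigma=g_{1/2}$ we write $\mathbf u$ in place of $\mathbf w$. The hard cores give $|\mathbf u|\le6/\pi$. Since then $\mathsf K_1(0)=-8$, we obtain Onsager's identity [15]

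$$
U_1=2\pi\|P\mathbf u\|^2-4N .
\tag{2.7}
$$

With $S_z=\sum_i s_{i,z}$ and normalized measures $d\mathbf s_i$, the finite-volume pressure is

$$
p^\Lambda(\mu,\alpha)=\frac1V\ln\sum_N\frac1{N!}\int e^{\mu N+\alpha S_z-U}\prod_i d\mathbf x_i\,d\mathbf s_i .
$$

Its limit $p$ for $\Lambda\to\infty$ exists by Sec. III D. It is convex in $(\mu,\alpha)$ and even in $\alpha$. Its slopes are the density $\rho$ and the magnetization $M$, and they obey $|M|\le\rho\le6/\pi$.

Let $\mathcal S(\mu)$ be the compact convex set of all supporting slopes $(\rho,M)$ of $p$ at $(\mu,0)$. The *spontaneous magnetization* is

$$
M_s(\mu)=\partial_\alpha p(\mu,0+)=\max_{\mathcal S(\mu)}M .
$$

A first-order *dilute/dense transition* occurs at $\mu$ if $\mathcal S(\mu)$ contains different densities.

### C. Weiss transformation

Let $f(\rho,M)$ be the Legendre transform of $p$. For $t\ge0$ define

$$
\mathcal W_tp(\mu,\alpha)=\max_{v}\Big[p(\mu,\alpha+tv)-\tfrac t2v^2\Big]
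=\max_{\rho,M}\Big[\mu\rho+\alpha M+\tfrac t2M^2-f(\rho,M)\Big].
\tag{2.8}
$$

The two forms agree by completing the square, and for $t>0$ their maximizers satisfy $v=M$. The second form shows that $\mathcal W_tp$ is jointly convex in $(\mu,\alpha,t)$ and that $\mathcal W_t\mathcal W_{t'}=\mathcal W_{t+t'}$. The first form shows that $\mathcal W_t$ does not increase uniform errors. Only $|v|\le6/\pi$ matters there, so bounds on bounded sets suffice.

We also use Danskin's rule [16]: a one-sided directional derivative of the last expression in (2.8) is the largest directional derivative of the bracket among its maximizers.

### D. Three estimates

From now on $C$ denotes constants that may depend on $\lambda$, on $v^{SR}$, and on bounds for $|\mu|$ and $|\alpha|$. They do not depend on $Q$, on $\Lambda$, or on any length introduced below. All configurations obey the hard core condition.

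*Smearing.* The mean value property shows that $g_{1/2}*g_{1/2}*\mathsf T_R-\mathsf T_R$ vanishes outside the shell $|r-R|\le1$. Inside it is $O(R^{-3})$, and such a shell contains $O(R^2)$ particles or periodic images. Therefore

$$
\big|U_R-\tfrac12\langle\mathbf u,A_R\mathbf u\rangle\big|\le CV/R,\qquad |U_R|\le CV .
\tag{2.9}
$$

In particular, removing a weight $G$ from $dQ$ changes the pressure by at most $CG$.

*Deletion.* Deleting $n$ particles changes $\mathbf u$ by $\sqrt{6n/\pi}$ in norm. It changes the shell terms and the repulsive energy by $O(n)$. By (2.5) and $n\le CV$,

$$
|\Delta U|\le C\sqrt{nV}.
\tag{2.10}
$$

*Averaging.* Let $0<\delta<1$. Divide the periodic cube into boxes with sides between $1/\delta$ and $C\delta L$. Let $\bar{\mathbf u}$ be constant in each box and differ there by at most $C\delta$ from the sum of the $\mathbf s_i$ per unit volume. Then

$$
\big|U_R-\tfrac12\langle\bar{\mathbf u},A_R\bar{\mathbf u}\rangle\big|\le C\delta V\qquad\text{for all }R\ge L.
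\tag{2.11}
$$

To see this, note that $\mathbf u-\bar{\mathbf u}$ has mean $O(\delta)$ in every box. The boxes cut by a sphere of radius $R$ fill a fraction $O(\delta)$ of its volume. Hence $|g_R*(\mathbf u-\bar{\mathbf u})|\le C\delta$ everywhere. Now use (2.9) and

$$
\langle\mathbf u,A_R\mathbf u\rangle-\langle\bar{\mathbf u},A_R\bar{\mathbf u}\rangle
=4\pi\big\langle(P-\tfrac13)(\mathbf u+\bar{\mathbf u}),\,g_R*(\mathbf u-\bar{\mathbf u})\big\rangle .
$$

## III. Magnetization in an applied field

In 1966 Lebowitz and Penrose [17] prove that an integrable attraction acts as a mean field when its range tends to infinity. Høye and Stell [18] use the corresponding range parameter for polar fluids in 1974. Reference [13] bounds the error of the Lebowitz–Penrose formula by $C(R/L)^{1/2}$, for a reference potential of finite range $R$ and an attraction of range $L$. The proofs in Refs. [13,17] discard the interaction between large boxes. For dipoles that interaction can be proportional to the volume, so a different argument is needed.

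Let $Q=Q^{\rm ref}+Q^{\rm far}$. Suppose that $Q^{\rm ref}$ has a constant value $q$ for $r\ge R$, where $R\ge R_0$. The reference system thus has an unscreened dipolar tail. Suppose that $dQ^{\rm far}$ has total weight $J$ and is supported in $[L,\infty)$, with $L\ge R$. We prove that

$$
\boxed{\;\big|p-\mathcal W_b\,p_{\rm ref}\big|\le C\,(R/L)^{1/9},\qquad b=\tfrac{4\pi}3\lambda J .\;}
\tag{3.1}
$$

The bound holds at every coupling and uniformly for bounded $\mu$ and $\alpha$, including at phase transitions of the reference system.

### A. Tiles with conducting walls

Put $\delta=(R/L)^{1/9}$. We may assume that $\delta$ is small, because otherwise (3.1) follows from (2.9). We use four intermediate lengths:

$$
\ell=R\delta^{-2},\qquad
\frac h{R\delta^{-4}}\in[1,2],\qquad
\frac a{R\delta^{-6}}\in[1,2],\qquad
\frac W{R\delta^{-8}}\in[1,2].
\tag{3.2}
$$

Let $\sigma$ be a fixed smooth radial bump, rescaled to radius $\ell$. Then $|\mathbf w|\le C$ and $|\nabla\mathbf w|\le C/\ell$. By (2.6) the reference energy is

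$$
U^{\rm ref}=U^{\rm loc}+2\pi q\lambda\|P\mathbf w\|^2 .
$$

The local part has range $2\ell$. It is invariant under rotations and reflections of positions and moments together, and under reversal of all moments.

A *tile* is a flat box $\Omega=[0,a]^2\times[0,h]$. Its particles must stay farther than $\ell$ from all faces, so that $\mathbf w$ is supported in $\Omega$. The field energy with conducting walls is

$$
E_\Omega(\mathbf w)=\max_{\psi\in H^1_0(\Omega)}\big[2\langle\nabla\psi,\mathbf w\rangle-\|\nabla\psi\|^2\big].
\tag{3.3}
$$

It is the squared norm of an orthogonal projection of $\mathbf w$.

Let $\exp[|\Omega|\,p_\Omega(\mu,\alpha)]$ be the grand partition function of the tile, with energy $U^{\rm loc}+2\pi q\lambda E_\Omega$ and with the field along the short axis. The function $p_\Omega$ is nonnegative. It is even and convex in $\alpha$, and hence nondecreasing in $|\alpha|$.

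### B. Upper bound

We show that, for every tile allowed by (3.2) and every $\Lambda\ge R\delta^{-8}$,

$$
p^\Lambda\le\mathcal W_b\,p_\Omega+C\delta .
\tag{3.4}
$$

Divide the system into cubes $c$ of a side $W$ that divides $\Lambda$. Let $\bar{\mathbf u}_c$ be the sum of the $\mathbf s_i$ in $c$, divided by $W^3$. Equations (2.11) and (2.5) give

$$
-\lambda\int U_{R'}\,dQ^{\rm far}(R')\le\frac b2\sum_cW^3|\bar{\mathbf u}_c|^2+C\delta V .
$$

The vectors $\bar{\mathbf u}_c$ lie in a fixed ball. Choose a $\delta$-net in that ball with $O(\delta^{-3})$ points. The net point $\mathbf v_c$ nearest to $\bar{\mathbf u}_c$ satisfies

$$
\tfrac12|\bar{\mathbf u}_c|^2\le\mathbf v_c\cdot\bar{\mathbf u}_c-\tfrac12|\mathbf v_c|^2+\tfrac12\delta^2 .
$$

There are at most $e^{C\delta V}$ choices of $(\mathbf v_c)$. It therefore suffices to bound, for each fixed choice, the partition function of the reference system in the piecewise constant field $\alpha\mathbf e_z+b\mathbf v_c$, multiplied by $\exp(-\frac b2\sum_cW^3|\mathbf v_c|^2)$.

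Pack each cube with tiles whose short axes are *parallel to the field in that cube*, and retain the tiles that lie entirely inside it. Delete all particles that are not farther than $\ell$ from the faces inside a retained tile. The region concerned, even when thickened by one diameter, has volume at most

$$
C(\ell/h+a/W)\,V\le C\delta^2V .
$$

So at most $C\delta^2V$ particles are deleted, and (2.10) bounds the change of energy by $C\delta V$. Integrating over the deleted particles contributes at most a further factor $e^{C\delta^2V}$.

For the remaining particles $U^{\rm loc}$ is additive over tiles. Moreover,

$$
\|P\mathbf w\|^2\ge\sum_\Omega E_\Omega(\mathbf w).
$$

Indeed, the left side is the maximum in (3.3) taken over all periodic $\psi$, and we may restrict $\psi$ to vanish on all tile faces and outside the tiles.

The resulting bound factorizes. By isotropy and $p_\Omega\ge0$, the logarithm of the factor for cube $c$ is at most

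$$
W^3\Big[p_\Omega\big(\mu,|\alpha|+b|\mathbf v_c|\big)-\tfrac b2|\mathbf v_c|^2\Big]\le W^3\,\mathcal W_b\,p_\Omega(\mu,\alpha).
$$

This proves (3.4).

### C. Lower bound

For large $\Lambda$, choose a tile such that $a$ and $2h$ divide $\Lambda$. We show that

$$
p^\Lambda\ge\mathcal W_b\,p_\Omega-C\delta .
\tag{3.5}
$$

Let $v$ be a maximizer in $\mathcal W_b\,p_\Omega(\mu,\alpha)$.

*Selecting a profile.* Classify the configurations of a tile by the values of $\mathbf w$ on a grid of spacing $\delta\ell$, rounded to precision $\delta$. Two fields of one class differ by at most $C\delta$ everywhere. Since $\delta\ell\ge1/\delta$, the logarithm of the number of classes is at most $C|\Omega|\delta^3\ln(C/\delta)\le C\delta|\Omega|$. Some class therefore has statistical weight at least

$$
\exp\big\{|\Omega|\,[\,p_\Omega(\mu,\alpha+bv)-C\delta\,]\big\}.
\tag{3.6}
$$

Fix one field $\mathbf w^\circ$ from this class.

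*Stacking mirror images.* Fill the periodic cube with tiles whose short axes point along $z$. Populate them independently with configurations of the selected class. In every second layer apply the map

$$
z\to h-z,\qquad (s_x,s_y,s_z)\to(-s_x,-s_y,s_z).
\tag{3.7}
$$

This is the image rule for a conducting plane, which also underlies reflection positivity for lattice dipoles [8,9]. It preserves $U^{\rm loc}$ and $S_z$.

Extend $\mathbf w^\circ$ in the same way. Its component $\mathbf w^\circ_\perp$ perpendicular to $z$ is then odd in $z$, its component $w^\circ_z$ is even, and both have period $2h$. Every configuration of the assembly has $|\mathbf w-\mathbf w^\circ|\le C\delta$.

*Removing the walls.* We claim that

$$
\|P\mathbf w^\circ\|^2/V\le E_\Omega(\mathbf w^\circ)/|\Omega|+C\delta .
\tag{3.8}
$$

Let $\psi$ be the maximizer in (3.3), continued as an odd, $2h$-periodic function of $z$. Put $\mathbf B=\mathbf w^\circ-\nabla\psi$. In one tile, $\|\nabla\psi\|^2=E_\Omega(\mathbf w^\circ)$, and both $\|\nabla\psi\|^2$ and $\|\mathbf B\|^2$ are at most $C|\Omega|$.

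The field $\mathbf B$ is weakly divergence free inside each vertical column of tiles. Test functions that are even in $z$ give zero by parity. Odd ones vanish on the horizontal faces and give zero by the variational equation of (3.3).

It remains to close the flux through the side walls. Put $d=\sqrt{ah}$. Take a smooth function $\theta(x,y)$ with values in $[0,1]$ that vanishes near the side walls, equals 1 at distances beyond $d$ from them, and has $|\nabla\theta|\le C/d$. Define

$$
\mathbf B'=\theta\mathbf B-\mathbf e_z\int_0^z\nabla\theta\cdot\mathbf B_\perp\,dz' .
\tag{3.9}
$$

This field is periodic in $z$ because $\mathbf B_\perp$ is odd. It is divergence free and vanishes near the side walls, so it continues to a divergence-free field on the whole periodic cube. Hence $P\mathbf B'=0$ and $\|P\mathbf w^\circ\|\le\|\mathbf w^\circ-\mathbf B'\|$.

The difference $\mathbf w^\circ-\mathbf B'$ is the sum of $(1-\theta)\mathbf w^\circ+\theta\nabla\psi$ and the integral term in (3.9). By convexity of the square, the first part has squared norm at most $E_\Omega(\mathbf w^\circ)+C(d/a)|\Omega|$ per tile. By the Cauchy–Schwarz inequality, the second has norm at most $C(h/d)|\Omega|^{1/2}$. Since $d/a=h/d\le C\delta$, (3.8) follows.

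For every configuration of the assembly we thus have

$$
U^{\rm ref}\le\sum_\Omega\big[U^{\rm loc}+2\pi q\lambda E_\Omega(\mathbf w)\big]+C\delta V .
\tag{3.10}
$$

*The far interaction.* In each vertical pair of tiles, the perpendicular components of the total moment cancel up to $C\delta|\Omega|$. The $z$ component is the same for all pairs to the same accuracy. We may therefore use (2.11) with the constant field $\bar{\mathbf u}=\mathbf e_zS_z/V$. On constants $A_{R'}=-4\pi/3$, so

$$
-\lambda\int U_{R'}\,dQ^{\rm far}(R')\ge\frac{bS_z^2}{2V}-C\delta V\ge bvS_z-\frac b2v^2V-C\delta V .
\tag{3.11}
$$

Restricting the partition function to the assembly and inserting (3.6), (3.10), and (3.11) gives (3.5).

### D. Thermodynamic limit

First take $J=0$, where $\delta$ can be chosen freely. Equation (3.4) holds for every tile, and (3.5) holds for at least one. Hence $p_{\rm ref}^{\Lambda'}\le p_{\rm ref}^\Lambda+C\delta$ for all large $\Lambda$ and $\Lambda'$, so the limit exists. It then exists for arbitrary $Q$, because by (2.9) truncation of $dQ$ approximates $p^\Lambda$ uniformly in $\Lambda$.

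Now apply (3.4) and (3.5) with the same tile to the reference system and to the full system. This gives $|p^\Lambda_{\rm ref}-p_\Omega|\le C\delta$ and $|p^\Lambda-\mathcal W_b\,p_\Omega|\le C\delta$. Equation (3.1) follows.

## IV. Phase transitions

A small error in the pressure can round off a corner, so (3.1) alone proves no transition. The remedy is to let each longer interaction scale repair the error made at the preceding one. Dyson [19] uses a hierarchy of scales for Ising chains in 1969, and Israel [20] obtains transitions for suitably chosen long-range lattice interactions by convexity in 1975. The closest precedent is Ref. [13], which iterates the analogue of (2.8) for the density over ranges $R_{n+1}=R_n^2$. We take this strategy, and the schedule in example (*b*), from there. Our implementation follows secant slopes in the parameter $t$.

### A. Iteration over the length scales

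Let $Q$ be given by (2.2) with an admissible $F$, and put

$$
b=\tfrac{4\pi}3\lambda(1-Q_0).
$$

A subscript 0 refers to the system with $Q\equiv Q_0$. For pure hard cores this is the DHS system with coupling $\lambda Q_0$. By (3.1), $p\to\mathcal W_b\,p_0$ locally uniformly as $L\to\infty$.

We treat two functions together, one at fixed $\mu$ and one at fixed $\rho$:

$$
\Phi(t)=\mathcal W_tp(\mu,0)\qquad\text{or}\qquad
\Phi(t)=\min_\mu\big[\mathcal W_tp(\mu,0)-\mu\rho\big].
\tag{4.1}
$$

In the second case $\rho$ lies strictly between zero and the maximal packing density. By (2.9), $\mathcal W_tp(\mu,0)$ differs from the pressure of the nonmagnetic system by an amount that is bounded independently of $\mu$. For $t\le2b$, the minimum is therefore attained in a bounded range of $\mu$ that does not depend on $Q$. Both functions are convex in $t$.

We prove that

$$
\liminf_{L\to\infty}\Phi'(0+)\ge\Phi_0'(b-).
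\tag{4.2}
$$

For $j\ge1$, let $\Phi_j$ belong to the potential with $Q(r)$ replaced by $Q(\min\{r,L\gamma_j\})$. Put $b_j=bJ_j$. To compare levels $j$ and $j+1$, remove the weight in $(L\gamma_j,L\gamma_j')$ by (2.9) and apply (3.1) to the remaining added weight. With $\mathcal W_t\mathcal W_{b_j}=\mathcal W_{t+b_j}$ this gives

$$
|\Phi_{j+1}(t)-\Phi_j(t+b_j)|\le C\epsilon_j,\qquad 0\le t\le b .
$$

By convexity, the secant slopes $\Delta_j=[\Phi_j(b_j)-\Phi_j(0)]/b_j$ obey

$$
\Delta_{j+1}\ge\frac{\Phi_j(b_j+b_{j+1})-\Phi_j(b_j)-2C\epsilon_j}{b_{j+1}}
\ge\Delta_j-\frac{2C\epsilon_j}{b_{j+1}} .
$$

Fix $t\in(0,b]$. For large $j$ we have $b_j\le t$, and thus $[\Phi_j(t)-\Phi_j(0)]/t\ge\Delta_j$. Also $\Phi_j\to\Phi$ by (2.9). Letting $j\to\infty$ and then $t\to0$ gives, for every $n$,

$$
\Phi'(0+)\ge\Delta_n-\frac{2C}b\sum_{j\ge n}\frac{\epsilon_j}{J_{j+1}} .
\tag{4.3}
$$

The last term does not depend on $L$.

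At fixed $n$, (3.1) with $R=R_0$ shows that $\Phi_n(t)\to\Phi_0(t+t_n)$ as $L\to\infty$, where $t_n=bF(\gamma_n)<b$. The limit of $\Delta_n$ is therefore at least $\Phi_0'(t_n+)$. Finally let $n\to\infty$. Then $t_n\uparrow b$, and the sum in (4.3) vanishes by (2.3). This proves (4.2).

### B. Ferromagnetic phases

**Result 1.** *Fix $\lambda>0$, $Q_0<1$, $\mu$, and an admissible $F$. Let $v_-$ and $v_+$ be the smallest and largest nonnegative maximizers of $p_0(\mu,bv)-bv^2/2$. Then*

$$
v_-\le\liminf_{L\to\infty}M_s\le\limsup_{L\to\infty}M_s\le v_+ .
\tag{4.4}
$$

*If $v=0$ is not a maximizer, the system is spontaneously magnetized for every sufficiently large finite $L$.*

For the proof use the first function in (4.1). Danskin's rule gives $\Phi'(0+)=M_s^2/2$ and $\Phi_0'(b-)=v_-^2/2$. The lower bound is therefore (4.2). The upper bound follows from convexity in $\alpha$, because $p\to\mathcal W_b\,p_0$ and the limit has right derivative $v_+$ at $\alpha=0$. This completes the proof.

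The hypothesis can be checked from the initial susceptibility. Let

$$
\kappa=\limsup_{\alpha\to0}\frac{2\,[p_0(\mu,\alpha)-p_0(\mu,0)]}{\alpha^2}.
$$

Then $v=0$ is not a maximizer if $b\kappa>1$. For $Q_0>0$ the reference susceptibility in the convention of Ref. [1] is $\chi_0=4\pi\lambda Q_0\kappa$, and the condition reads

$$
(1-Q_0)\,\chi_0>3Q_0 .
\tag{4.5}
$$

As an illustration, Ref. [1] quotes the simulation estimate $\chi\approx64$ for the DHS liquid at $\phi=0.419$ and coupling 2.75. If that estimate is correct, (4.5) holds at this reference state with $Q_0=0.95$. A potential that differs from a pure dipolar one by at most 5% at every distance is then ferromagnetic at the corresponding $\mu$. None of our proofs uses this estimate.

For $Q_0=0$ the orientations of the reference system decouple from the positions, and $p_0(\mu,\alpha)=p_0(\mu+\ln(\sinh\alpha/\alpha),0)$. Thus $\kappa=\rho/3$, where $\rho$ is the density of the nonmagnetic system at $\mu$. Spontaneous magnetization follows whenever

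$$
\chi_L=8\phi\lambda>3 .
\tag{4.6}
$$

The positive maximizers solve the Weiss equation $v=\rho'\mathcal L(bv)$. Here $\mathcal L$ is the Langevin function and $\rho'$ is the density of the nonmagnetic system at the shifted chemical potential. By (4.4), the spontaneous magnetization tends to the Weiss value whenever the positive maximizer is unique and $v=0$ is not a maximizer.

### C. Dilute/dense phase transitions

We now use the second function in (4.1). Let $\mu_L$ be a minimizer at $t=0$, so that $\mathcal S(\mu_L)$ contains a point of density $\rho$. Insert $\mu=\mu_L+\xi t$ as a trial value in (4.1). Danskin's rule gives, for every real $\xi$,

$$
\Phi'(0+)\le\max_{(\rho',M)\in\mathcal S(\mu_L)}\Big[\xi(\rho'-\rho)+\tfrac12M^2\Big].
\tag{4.7}
$$

**Result 2.** *Let $F$ be admissible. Suppose that $\mu_0\rho+bM^2/2-f_0(\rho,M)$ has exactly three maximizers, $(\rho_g,0)$ and $(\rho_l,\pm M_l)$, with $\rho_g<\rho_l$ and $M_l>0$. Then there are chemical potentials $\mu_L\to\mu_0$ for which $\mathcal S(\mu_L)$ converges, in the Hausdorff distance, to the triangle with these vertices. In particular, there is an exact density jump for every sufficiently large $L$.*

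For the proof fix $\rho=\rho_g+x(\rho_l-\rho_g)$ with $0<x<1$. Put $\xi_0=-M_l^2/[2(\rho_l-\rho_g)]$. With $\xi=\xi_0$, the bracket in (4.7) equals $xM_l^2/2$ at all three vertices. It is strictly smaller elsewhere in the triangle, because there $|M|\le yM_l$ at density $\rho_g+y(\rho_l-\rho_g)$.

The minimum defining $\Phi_0(b)$ is attained only at $\mu_0$. Using $\mu_0-\xi_0\tau$ as a trial value for $\Phi_0(b-\tau)$ and letting $\tau\downarrow0$ gives $\Phi_0'(b-)\ge xM_l^2/2$.

Since $p\to\mathcal W_b\,p_0$, we have $\mu_L\to\mu_0$, and every limit set $\mathcal K$ of $\mathcal S(\mu_L)$ lies in the triangle. By (4.2) and (4.7), the maximum of the bracket over $\mathcal K$ is at least $xM_l^2/2$ for every $\xi$.

For $\xi>\xi_0$ the maximizing points must then have $\rho'\ge\rho$, and as $\xi\downarrow\xi_0$ they approach a dense vertex. For $\xi\uparrow\xi_0$ they approach the dilute vertex in the same way. The set $\mathcal K$ is convex and symmetric in $M$, so it is the whole triangle. This completes the proof.

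The last result needs no assumption about the reference system.

**Result 3.** *Let $F$ be admissible, let $Q_0<\phi_{cp}=\pi/\sqrt{18}$, and let*

$$
0<\phi_g<\phi_l<\frac{\phi_{cp}-Q_0}{1-Q_0}.
$$

*For every sufficiently large $\lambda$, and then every sufficiently large $L$, there is a chemical potential at which the zero-field volume fraction jumps from at most $\phi_g$ to more than $\phi_l$. At this point $M_s>6\phi_l/\pi$.*

For the proof put $\rho=6\phi_g/\pi$. We bound $\Phi_0(0)$ from above and $\Phi_0(b)$ from below.

By (2.7), the energy for $Q\equiv Q_0$ is at least $-4\lambda Q_0N$. Hence $p_0(\mu,0)\le e^{\mu+4\lambda Q_0}$ and

$$
\Phi_0(0)\le\rho\,(1-\ln\rho+4\lambda Q_0).
\tag{4.8}
$$

Next take a face-centered cubic lattice of volume fraction $\phi_1\in(\phi_l,\phi_{cp})$ and density $\rho_1$, commensurate with the periodic cube. Let all moments point along $z$. Cubic symmetry gives

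$$
\|P\mathbf u\|^2=\tfrac13\big(\|\mathbf u\|^2-V\rho_1^2\big)=\tfrac13N(6/\pi-\rho_1),
$$

so that $U_1=-4\phi_1N$ by (2.7).

Allow each position and each orientation to vary by at most a small $\varepsilon$, chosen so that the cores cannot overlap. Then $\mathbf u$ changes by $O(\sqrt{\varepsilon N})$ in norm and $U_1$ changes by $O(\sqrt\varepsilon\,N)$. Restrict the partition function to these configurations and choose $v=\rho_1$ in (2.8). Since $b\rho_1/2=4\phi_1\lambda(1-Q_0)$, we find

$$
\mathcal W_b\,p_0(\mu,0)\ge\rho_1(\mu+E),\qquad
E=\lambda\,(4\phi_1-C_0\sqrt\varepsilon)-C_\varepsilon .
$$

The constants $C_0$ and $C_\varepsilon$ do not depend on $\lambda$ or $\mu$, and $C_0$ does not depend on $\varepsilon$.

We also have $\mathcal W_b\,p_0\ge0$ and $\rho<\rho_1$. Therefore $\mathcal W_b\,p_0(\mu,0)\ge\rho(\mu+E)$ for all $\mu$, that is, $\Phi_0(b)\ge\rho E$. Convexity gives $\Phi_0'(b-)\ge[\Phi_0(b)-\Phi_0(0)]/b$. With (4.8), and letting $\varepsilon\to0$ and $\phi_1\to\phi_{cp}$ after $\lambda\to\infty$, we obtain

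$$
\liminf_{\lambda\to\infty}2\Phi_0'(b-)\ge\rho\;\frac6\pi\,\frac{\phi_{cp}-Q_0}{1-Q_0}.
$$

Put $\rho_l=6\phi_l/\pi$. By (4.2), $2\Phi'(0+)>\rho\rho_l$ for large $\lambda$ and then large $L$. Equation (4.7) with $\xi=-\rho_l/2$ now yields a point of $\mathcal S(\mu_L)$ with $M^2>\rho_l\rho'$. Since $|M|\le\rho'$, this point has $\rho'\ge|M|>\rho_l$. The same set contains a point of density $\rho$, which completes the proof.

## V. Conclusion

A continuum of freely rotating, otherwise repulsive particles can magnetize spontaneously and condense under an interaction that has the dipolar angular form at all distances and the dipolar $r^{-3}$ tail. For the potentials (2.2) with admissible $F$ and large $L$, the order predicted by mean-field theory is a property of the exact pressure.

The step that makes this possible is (3.1). Conducting walls perpendicular to the local field bound the dipolar energy from below. A stack of mirror images attains that bound up to a small error while preserving the magnetization.

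Three limitations remain.

(*i*) The questions of Ref. [1] are not settled for $Q\equiv1$. The proof needs the coupling to keep rising at arbitrarily large distances. It covers neither functions $Q$ that reach 1 at a finite distance nor a pure power-law approach without the plateaus of example (*b*).

(*ii*) The argument is thermodynamic and does not decide whether the magnetized phase has positional order. The dense phase of Result 3 may well be a crystal.

(*iii*) The required values of $L$ are finite, but we have not estimated them.
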